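\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\begin{document}

\newtheorem{theorem}{Theorem}
\renewcommand{\labelenumi}{\roman{enumi})}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1:}~~~{\em #2}\\}

\title{Unfolding the Discontinuous Andronov-Hopf Bifurcation without a Discontinuity Map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Simpson and Meiss on an
Andronov-Hopf bifurcation located on the switching manifold of a
planar, piecewise-smooth, continuous system.
Periodic orbits that cross the manifold are labeled by the time they spend beyond it.
One identity relates the slope of this branch to its Floquet multiplier,
and the sixth-order law for the saddle-node curve follows by integrating a quadratic.
The argument needs four derivatives instead of eight
and gives one more derivative of the saddle-node curve.
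\end{abstract}

\section{Introduction}

When two smooth vector fields are joined continuously along a
{\em switching manifold}, an equilibrium that reaches the manifold
may undergo a {\em discontinuous bifurcation} \cite{DiBu08,Si10}.
If its eigenvalues on one side are purely imaginary at that moment,
the event has codimension two.
Simpson and Meiss \cite{SiMe08} unfolded this case in the plane.
They found a curve of Hopf bifurcations,
a quadratically tangent curve on which the Hopf cycle grazes the manifold and,
under a sign condition, a curve of saddle-node bifurcations of cycles
whose distance from the grazing curve is of sixth order.

The Hopf and grazing curves have since been obtained in higher dimensions
\cite{SiKo09,Si10} and for Filippov systems \cite{DeDe11,Si26};
see also the survey \cite{SiMe12}.
For the full theorem, the only argument we know is that of \cite{SiMe08}.
It expands a smooth return map in normal form coordinates
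and carries it back to the original variables.
It then constructs a {\em discontinuity map} \cite{DiBu01}
by expanding both flows near the tangency, inverting a series and composing three maps.
The saddle-node is extracted from the resulting expansion in half-integer powers.
Recent work on the grazing of neutral cycles \cite{Lu26}
also rests on such an expansion.

In the proof below no return map is expanded.
A single $2 \times 2$ determinant gives the periodic orbits both before and after grazing,
and a single identity relates their stability to the direction of the branch.
The only bifurcation theorem quoted for this purpose is the classical smooth Hopf theorem,
which \cite{SiMe08} also uses.

The ingredients have precedents.
Dividing the periodicity condition by the amplitude goes back to Hopf, see \cite{MaMc76}.
Closing equations with a flight time as parameter are a standard tool
for piecewise-linear systems \cite{FrPo99,Po14}.
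In a similar spirit, Ghosh and Simpson \cite{GhSi25,SiGh26}
use the impact velocity to remove the grazing singularity of impact oscillators.
For smooth systems, the relation between the slope of a branch of cycles
and its multiplier is classical \cite{Du53,JoNi75,CrRa77}.
Our contribution is to combine these ideas so that
the relation replaces the series computations.

We state the theorem in \S\ref{sec:prelim} and illustrate it in \S\ref{sec:example}.
The idea of the proof is explained in \S\ref{sec:outline},
the proof itself occupies \S\ref{sec:proof},
and \S\ref{sec:conclusions} contains closing remarks.

\section{Preliminaries and Theorem Statement}
\label{sec:prelim}

Write $z = (x,y)$ and consider
\begin{equation}
\dot{z} = \left\{ \begin{array}{lc}
F^{(L)}(z;\mu,\eta), & x \le 0 \\
F^{(R)}(z;\mu,\eta), & x \ge 0
\end{array} \right.\;,
\label{eq:system}
\end{equation}
where the fields $F^{(i)} = (f^{(i)},g^{(i)})$ are $C^k$ near the origin of $\mathbb{R}^4$
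and agree when $x = 0$.
The theorem concerns systems in the normal form of \cite{SiMe08},
\begin{equation}
F^{(i)} =
\begin{bmatrix} 0 \\ -\mu \end{bmatrix} +
\begin{bmatrix} \tau^{(i)}(\mu,\eta) & 1 \\ -\delta^{(i)}(\mu,\eta) & 0 \end{bmatrix} z
+ O(|z|^2) + o(|z,\mu,\eta|^k)\;,
\label{eq:form}
\end{equation}
with $\tau^{(L)} \equiv \eta$.
The last remainder is taken to vanish at $z=0$,
so that the discontinuous bifurcation lies exactly on $\mu = 0$.
(This can always be arranged by changing $y$ and $\mu$ by $o(|\mu,\eta|^k)$.)
From now on $F$, $f$ and $g$ without a superscript refer to the left-half-system.

Put $\tau_i = \tau^{(i)}(0,0)$ and $\delta_i = \delta^{(i)}(0,0)$.
When $\delta_L = \omega^2 > 0$, define
\begin{equation}
\begin{split}
16 a_0 = {} & f_{xxx} + g_{xxy} + \omega^2 (f_{xyy} + g_{yyy})
- f_{xy}(f_{xx} + \omega^2 f_{yy}) \\
& + g_{xy}(\omega^{-2} g_{xx} + g_{yy})
+ \omega^{-2} f_{xx} g_{xx} - \omega^2 f_{yy} g_{yy}\;,
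\end{split}
\label{eq:a0}
\end{equation}
with all derivatives taken at the origin.

\begin{theorem}~\\
Let $k \ge 4$, and assume that (\ref{eq:system})--(\ref{eq:form}) has
$\delta_L = \omega^2$ with $\omega > 0$, $a_0 \ne 0$ and $\tau_R \ne 0$.
The following statements hold in a neighborhood of $(z;\mu,\eta) = 0$.

The left-half-plane contains exactly one equilibrium, $z^{*(L)}$, if $\mu > 0$,
and the right-half-plane contains exactly one, $z^{*(R)}$, if $\delta_R \mu < 0$.
They are $C^k$ in the parameters, and
\begin{equation}
z^{*(i)} = \frac{\mu}{\delta_i} \begin{bmatrix} -1 \\ \tau_i \end{bmatrix} + O(|\mu,\eta|^2)\;.
\label{eq:equil}
\end{equation}
If $\delta_R < 0$, then $z^{*(R)}$ is a saddle.
If $\delta_R > 0$, it attracts for $\tau_R < 0$ and repels for $\tau_R > 0$.

There are unique $C^{k-1}$ functions
\begin{align}
h_1(\mu) &= \frac{(f_{xx}+g_{xy})|_0}{\omega^2}\, \mu + O(\mu^2)\;, \label{eq:h1} \\
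h_2(\mu) &= h_1(\mu) - \frac{2 a_0}{\omega^4} \mu^2 + O(\mu^3)\;, \label{eq:h2} \\
h_3(\mu) &= h_2(\mu) - \frac{8 \pi^2 a_0^3}{3 \omega^{12} \tau_R^2} \mu^6 + O(\mu^7)\;, \label{eq:h3}
\end{align}
with the following properties for $\mu > 0$.
\begin{enumerate}
\item The equilibrium $z^{*(L)}$ attracts for $\eta < h_1(\mu)$ and repels for $\eta > h_1(\mu)$.
At $\eta = h_1(\mu)$ it has an Andronov-Hopf bifurcation,
supercritical for $a_0 < 0$ and subcritical for $a_0 > 0$.
\item The Hopf cycle grazes the $y$-axis at $\eta = h_2(\mu)$.
\item Let $a_0 \tau_R < 0$.
Then the Hopf cycle persists for all $\eta$ between $h_1(\mu)$ and $h_3(\mu)$.
At $\eta = h_3(\mu)$ it merges, in a nondegenerate saddle-node bifurcation,
with a cycle of the opposite stability.
This second cycle is present for $\eta < h_3(\mu)$ when $a_0 < 0$,
and for $\eta > h_3(\mu)$ when $a_0 > 0$.
\item Let $a_0 \tau_R > 0$.
Then the Hopf cycle persists for all $\eta > h_1(\mu)$ when $a_0 < 0$,
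and for all $\eta < h_1(\mu)$ when $a_0 > 0$.
\end{enumerate}
\label{th:main}
\end{theorem}

This is Theorem 1 of \cite{SiMe08}, except that there $k \ge 8$,
$h_3$ is $C^{k-2}$ and the error in (\ref{eq:h3}) is $o(\mu^6)$.
Uniqueness means that each bifurcation occurs at only one point of the branch
of cycles born at $h_1$.
Where a bifurcation is virtual (for $\mu < 0$, and for $h_3$ when $a_0 \tau_R > 0$),
the function is the locally unique solution of the same defining equations.

We use the smooth Hopf theorem in the following form;
see \cite[\S3]{MaMc76} and \cite[Theorem 3.4.2 and (3.4.11)]{GuHo83},
where the coordinates correspond to $(x,-y/\omega)$.

\medskip\noindent
{\bf Hopf's theorem.}
{\em Let $Z(z;\eta)$ be a $C^4$ family of planar vector fields with $Z(0;\eta) = 0$ and
$DZ(0;\eta_0) = \left[ \begin{smallmatrix} 0 & 1 \\ -\omega^2 & 0 \end{smallmatrix} \right]$,
$\omega > 0$.
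Suppose the real part of the eigenvalues has $\eta$-derivative $d > 0$ at $\eta_0$,
and that formula (\ref{eq:a0}), applied to $Z(\cdot\,;\eta_0)$, gives a coefficient $a \ne 0$.
Then a family of cycles shrinks to $0$ as $\eta \to \eta_0$,
with periods tending to $2\pi/\omega$, and at their points
\begin{equation}
\eta - \eta_0 = \left( -a/d + o(1) \right) (x^2 + y^2/\omega^2)\;.
\label{eq:hopf}
\end{equation}
The bifurcation is supercritical for $a<0$ and subcritical for $a>0$.}

\section{Example}
\label{sec:example}

The Hopf cycle is explicit for the system
\begin{equation}
\begin{split}
\dot{x} &= y + x(\eta - 2\mu x - x^2 - y^2) + \tau \max(x,0)\;, \\
\dot{y} &= -\mu - x\;,
\end{split}
\end{equation}
which has $(\omega,a_0,\tau_R) = (1,-\frac12,\tau)$.
In $x \le 0$ the function $V = (x+\mu)^2 + y^2$ obeys
$\dot{V} = 2x(x+\mu)(\eta + \mu^2 - V)$.
Hence for $0 < r \le \mu$ the circle $V = r^2$ is a periodic orbit when
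$\eta = r^2 - \mu^2$, with multiplier ${\rm e}^{-2\pi r^2}$.
Thus $h_1 = -\mu^2$ and $h_2 = 0$, in agreement with (\ref{eq:h1}) and (\ref{eq:h2}).

At grazing the multiplier is ${\rm e}^{-2\pi\mu^2}$, so the cycle is barely attracting.
If $\tau > 0$, a stay of length about $2\pi\mu^2/\tau$ in the right-half-plane,
where the divergence is close to $\tau$, is enough to cancel the attraction.
By Theorem \ref{th:main} this happens at
$\eta = \pi^2\mu^6/(3\tau^2) + O(\mu^7)$.

\section{Proof Outline}
\label{sec:outline}

We prescribe the size of a cycle and solve for the value of $\eta$ at which it closes.
Cycles of the left-half-system form family A.
They are labeled by the horizontal distance $r$
from the equilibrium to their rightmost point.
Cycles that cross the $y$-axis form family B.
They are labeled by the time $s$ spent in $x > 0$.
Both families are smooth in their labels, up to and including grazing,
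and they are constructed together in Steps 2 and 3.

In Step 4 we differentiate the closing condition
to relate the slope of each family to its multiplier $m$.
On family A the slope is known from Hopf's theorem,
and the relation gives the multiplier (Step 5).
On family B the multiplier is known from the divergence,
and the relation gives the slope (Step 6).

\section{Proof of Theorem \ref{th:main}}
\label{sec:proof}

We write $U \simeq W$ when $U = (1 + O(|r,s,\mu,\eta|))\, W$ uniformly near the origin,
and $u \wedge v = u_1 v_2 - u_2 v_1$.
Recall that a $C^j$ function that vanishes whenever one of its variables does
is the product of that variable and a $C^{j-1}$ function.
Unless stated otherwise, $r$, $s$ and $\mu$ may have either sign.

\step{1}{Find the equilibria and $h_1$.}
If $\delta_i \ne 0$, the implicit function theorem gives
a locally unique $C^k$ zero $z^{*(i)}$ of $F^{(i)}$, and it satisfies (\ref{eq:equil}).
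It vanishes when $\mu = 0$, so $x^{*(i)} \simeq -\mu/\delta_i$,
which tells us in which half-plane it lies.
The type of $z^{*(R)}$ follows from the trace and determinant of its Jacobian,
which are close to $\tau_R$ and $\delta_R$.

Write $z^* = (x^*,y^*)$ for $z^{*(L)}$,
and let $\nu \pm {\rm i}\xi$ be the eigenvalues of $J = DF(z^*)$.
They are $C^{k-1}$, with $\xi(0,0) = \omega$ and
\[
2\nu = {\rm tr}\, J = \eta - \omega^{-2} (f_{xx}+g_{xy})|_0\, \mu + O(|\mu,\eta|^2)\;.
\]
So $\nu$ has the sign of $\eta - h_1(\mu)$ for a $C^{k-1}$ function (\ref{eq:h1}).
For each small $\mu$, Hopf's theorem applies at $\eta_0 = h_1(\mu)$
after we move $z^*$ to the origin and make a linear change close to the identity.
Its coefficient $a$ is close to $a_0$, which proves (i).

\step{2}{Choose the starting points.}
Let $\varphi_t$ and $\varphi^{(R)}_t$ be the $C^k$ flows of $F$ and $F^{(R)}$.
For each family we specify a label $\lambda$, a length scale $\rho$,
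a time $s$ and a $C^k$ starting point $z_0(\lambda,\mu,\eta)$.

{\em Family A:} $\lambda = \rho = r$ and $s = 0$.
Since $f_y(0) = 1$, the nullcline $f = 0$ is a graph over the $x$-axis.
It contains both $z^*$ and the origin.
Let $z_0$ be its point with $x = x^* + r$.
As $g(z_0)$ vanishes at $r = 0$,
\begin{equation}
F(z_0) \wedge \partial_r z_0 = -g(z_0) \simeq \omega^2 r\;.
\label{eq:fluxA}
\end{equation}

{\em Family B:} $\lambda = s$ and $\rho = \mu/\omega^2$.
We want a point $z_0 = (0,p)$ that the right flow returns to the $y$-axis at time $s$.
The $x$-component of $\varphi^{(R)}_s(0,p)$ is $s$ times the $C^k$ function
\[
\int_0^1 f^{(R)}\big( \varphi^{(R)}_{\theta s}(0,p) \big) \, d\theta\;.
\]
At $s = 0$ this equals $f(0,p)$, so it has a locally unique $C^k$ zero $p(s,\mu,\eta)$.
By uniqueness $p = 0$ if $s = 0$ or $\mu = 0$.
Differentiating at $s = 0$, and using $F^{(R)}(0) = (0,-\mu)$,
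gives $(\partial_s p - \mu/2) f_y = 0$ there.
Hence $\partial_s p \simeq \mu/2$ and $f(z_0) \simeq p \simeq \mu s/2$, so
\begin{equation}
F(z_0) \wedge \partial_s z_0 = f(z_0)\, \partial_s p \simeq \mu^2 s/4\;.
\label{eq:fluxB}
\end{equation}

\step{3}{Close the orbits.}
For either family put $z_1 = \varphi^{(R)}_s(z_0)$ and
\[
\Delta(T,\eta;\lambda,\mu) = \varphi_T(z_1) - z_0\;.
\]
If $\rho = 0$ then $z_0 = z_1 = z^*$.
Therefore $w(t) = (\varphi_t(z_1) - z^*)/\rho$ and $\Delta/\rho$
are $C^{k-1}$ in all variables.
At $\lambda = \mu = 0$ they are given by the linearized flow:
\[
w(t) = {\rm e}^{tJ} v\;, \qquad \Delta/\rho = ({\rm e}^{TJ} - I) v\;,
\]
where $v = v(\eta)$ has $v(0) = (1,0)$ in both families.
The last expression vanishes at $(T,\eta) = (2\pi/\omega,0)$,
and its $T$-derivative there is $Jv = (0,-\omega^2)$.
Along the curve $T = 2\pi/\xi(0,\eta)$ it equals $({\rm e}^{2\pi\nu/\xi} - 1) v$,
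whose $\eta$-derivative at $0$ is $(\pi/\omega,0)$.
Its Jacobian determinant in $(T,\eta)$ is thus $\pi\omega$.
By the implicit function theorem, $\Delta/\rho = 0$ determines $T$ and $\eta$
as locally unique $C^{k-1}$ functions of $(\lambda,\mu)$.
We denote the latter by $\eta_A(r,\mu)$ and $\eta_B(s,\mu)$.
On these solutions
\begin{equation}
\partial_T \Delta \wedge \partial_\eta \Delta \simeq \pi\omega\rho^2\;.
\label{eq:det}
\end{equation}

We next locate these closed curves when $\lambda, \rho > 0$.
On the right arc of family B,
$\ddot{x}$ vanishes if $\mu = 0$ and equals $-\mu f_y$ if $s = 0$,
so $\ddot{x} \simeq -\mu < 0$.
This arc therefore lies in $x > 0$ between its endpoints, and $f(z_1) < 0 < f(z_0)$.
In family A, $f(z_1) = f(z_0) = 0$.
So in both families the left arc $\varphi_t(z_1)$ has
$x(0) = x(T)$ and $\dot{x}(0) \le 0 \le \dot{x}(T)$.
The first component of $w$ is $C^2$-close to $\cos \omega t$,
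so $x(t)$ is strictly concave near both ends of $[0,T]$ and is below $x(0)$ elsewhere.
Hence $x(t) < x(0)$ for $0 < t < T$.
Thus family B consists of true periodic orbits of (\ref{eq:system}),
and in family A the rightmost point is $z_0$.

Conversely, by local uniqueness, a small cycle with period near $2\pi/\omega$
belongs to A if it is an orbit of $F$,
and to B if it makes one short excursion into $x>0$.

\step{4}{Relate the slope to the multiplier.}
Let $M = D\varphi_T(z_1) D\varphi^{(R)}_s(z_0)$ and $m = \det M$,
a $C^{k-1}$ function of $(\lambda,\mu)$.
Put $F_0 = F(z_0)$.
Each flow transports its own vector field,
and in family B the two fields agree at $z_0$ and $z_1$.
It follows that $M F_0 = F_0$, and that the endpoint $\varphi_T(\varphi^{(R)}_s(z_0))$
has derivative $F_0$ with respect to each flight time
($T$ in family A; $T$ and $s$ in family B).
For every vector $u$,
\[
F_0 \wedge M u = M F_0 \wedge M u = m\, F_0 \wedge u\;.
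\]
So, modulo $F_0$, the matrix $M$ acts as multiplication by $m$
and the flight times have no effect.
In particular $m$ is the Floquet multiplier of the cycle.

Differentiate $\Delta = 0$ with respect to $\lambda$ along the family,
and take the wedge product with $F_0 = \partial_T \Delta$. This gives
\[
(m-1)\, F_0 \wedge \partial_\lambda z_0
+ (\partial_T \Delta \wedge \partial_\eta \Delta)\, \partial_\lambda \eta = 0\;,
\]
where $\partial_\lambda z_0$ is taken at fixed $\eta$, as in Step 2.
By (\ref{eq:fluxA})--(\ref{eq:det}),
\begin{equation}
m_A - 1 \simeq -\frac{\pi}{\omega}\, r\, \partial_r \eta_A\;, \qquad
\partial_s \eta_B \simeq -\frac{\omega^3}{4\pi}\, s\, (m_B - 1)\;.
\label{eq:key}
\end{equation}
These hold for $\rho \ne 0$, and hence by continuity for $\rho = 0$.

\step{5}{Follow the Hopf cycle to $h_2$.}
The cycles given by Hopf's theorem belong to family A.
Evaluating (\ref{eq:hopf}) at $z_0$ shows that
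$\eta_A(r,\mu) = h_1(\mu) + O(r^2)$ for each $\mu$,
and that $\eta_A(r,0) = -2a_0 r^2 + o(r^2)$, since $d = \frac12$ when $\mu = 0$.
Thus $\partial_r \eta_A / r$ is $C^{k-3}$ and equals $-4a_0$ at the origin.
With (\ref{eq:key}),
\begin{equation}
\partial_r \eta_A \simeq -4 a_0 r\;, \qquad m_A - 1 \simeq \frac{4\pi a_0}{\omega} r^2\;.
\label{eq:famA}
\end{equation}
The largest value of $x$ on the cycle is
$x^*(\mu,\eta_A) + r = r - \mu/\omega^2 + O(|r,\mu|^2)$.
This function increases with $r$ and vanishes on a $C^{k-1}$ curve
$r = r_*(\mu) \simeq \mu/\omega^2$.
Define $h_2(\mu) = \eta_A(r_*,\mu)$.
Integrating (\ref{eq:famA}) gives $h_2 - h_1 \simeq -2a_0 r_*^2$, which is (\ref{eq:h2}).
For $\mu > 0$ the cycle lies in $x < 0$ when $0 < r < r_*$,
and it has a quadratic tangency with the $y$-axis when $r = r_*$.
This proves (ii).

At $r = r_*$ we have $z_0 = 0$, so this cycle is also the member $s = 0$ of family B.
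Hence
\begin{equation}
\eta_B(0,\mu) = h_2(\mu)\;, \qquad m_B(0,\mu) - 1 \simeq \frac{4\pi a_0}{\omega^5} \mu^2\;.
\label{eq:match}
\end{equation}
The multiplier determines the stability of the grazing cycle too.
Indeed, for fixed $\mu > 0$, an orbit at distance $\varepsilon$ from it
spends time $O(\sqrt{\varepsilon})$ in $x > 0$, where $F^{(R)} - F = O(\varepsilon)$,
so the switch alters its return by only $o(\varepsilon)$.

\step{6}{Continue past grazing and find $h_3$.}
When $\mu = 0$ both arcs of family B reduce to the origin,
and $\eta_B(s,0) = O(s^2)$ by (\ref{eq:key}). Therefore
\[
\log m_B(s,0) = T\, {\rm tr}\, DF(0) + s\, {\rm tr}\, DF^{(R)}(0) = \tau_R s + O(s^2)\;.
\]
Since $\tau_R \ne 0$, the equation $m_B = 1$ defines a unique $C^{k-1}$ curve $s = s_*(\mu)$.
The mean value theorem and (\ref{eq:key}) now give
\begin{equation}
m_B - 1 \simeq \tau_R (s - s_*)\;, \qquad
\partial_s \eta_B \simeq \frac{\omega^3 \tau_R}{4\pi}\, s\, (s_* - s)\;.
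\label{eq:famB}
\end{equation}
Comparison with (\ref{eq:match}) at $s = 0$ shows that
$s_* \simeq -4\pi a_0 \mu^2/(\omega^5 \tau_R)$.
The function $h_3(\mu) = \eta_B(s_*,\mu)$ is $C^{k-1}$, and
\[
h_3 - h_2 \simeq \frac{\omega^3 \tau_R}{4\pi} \int_0^{s_*} s (s_* - s)\, ds
= \frac{\omega^3 \tau_R}{24\pi} s_*^3
\simeq -\frac{8\pi^2 a_0^3}{3\omega^{12}\tau_R^2} \mu^6\;,
\]
which is (\ref{eq:h3}).

Fix a small $\bar{s} > 0$.
For $\mu > 0$, the branch born at $h_1$ consists of family A with $0 < r \le r_*$,
followed by family B with $0 \le s \le \bar{s}$.
By the end of Step 3 it has no other continuation.
By (\ref{eq:famB}), $\eta_B(\bar{s},0) \ne 0$.
We may therefore shrink the parameter neighborhood so that
$|\eta| < |\eta_B(\bar{s},\mu)|$ and $|s_*| < \bar{s}$ throughout.
The far end of the branch then lies outside the range of $\eta$ under consideration.

If $a_0 \tau_R > 0$, then $s_* < 0$.
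By (\ref{eq:famA}) and (\ref{eq:famB}), $m - 1$ has the sign of $a_0$ on the whole branch,
and $\eta$ moves monotonically from $h_1$ in the direction of $-a_0$.
This proves (iv).

If $a_0 \tau_R < 0$, then $s_* > 0$.
The same description holds until $s = s_*$, where $\eta = h_3$.
After that $m - 1$ has the opposite sign and $\eta$ moves monotonically in the opposite direction.
This gives the two cycles in (iii).
It remains to check that the fold is nondegenerate.
The cycle at $s_*$ crosses the $y$-axis transversally,
so the return map $P(y;\eta)$ to this axis is $C^k$ near $z_0$.
With $q(s) = p(s,\mu,\eta_B)$ we have $P(q;\eta_B) = q$ and $P_y(q;\eta_B) = m_B$,
and so $P_\eta\, \partial_s \eta_B = (1 - m_B) q'$.
Differentiate the last two identities at $s_*$,
where $\partial_s \eta_B = 0$ and $q' = \partial_s p \ne 0$:
\[
P_{yy}\, q' = \partial_s m_B \ne 0\;, \qquad
P_\eta\, \partial_s^2 \eta_B = -q'\, \partial_s m_B \ne 0\;.
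\]
Thus $P_y = 1$, $P_{yy} \ne 0$ and $P_\eta \ne 0$,
which completes the proof of (iii).
$\Box$

\section{Conclusions}
\label{sec:conclusions}

The unfolding follows from the smooth Hopf theorem and the relation (\ref{eq:key}),
which also accounts for the exponent six.
At grazing the multiplier differs from one by an amount of order $\mu^2$.
Past grazing it changes at rate $\tau_R$ with the flight time,
so the fold occurs at a flight time of order $\mu^2$.
The change in $\eta$ up to the fold is cubic in that time.

The right-half-system enters the leading terms only through its agreement with
the left-half-system on the $y$-axis and through its trace at the origin.
This is why neither $\delta_R$ nor its nonlinear terms appear in the coefficient in (\ref{eq:h3}).
We used the planar setting in an essential way
when identifying the multiplier with $\det M$.
In higher dimensions the wedge product would have to be replaced by a left eigenvector of $M$;
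we have not carried this out.

\begin{thebibliography}{99}

\bibitem{CrRa77}
M.G.~Crandall and P.H.~Rabinowitz.
The Hopf bifurcation theorem in infinite dimensions.
{\em Arch. Rational Mech. Anal.}, 67:53--72, 1977.

\bibitem{DeDe11}
F.~Dercole, F.~Della~Rossa, A.~Colombo, and Yu.A.~Kuznetsov.
Two degenerate boundary equilibrium bifurcations in planar Filippov systems.
{\em SIAM J. Appl. Dyn. Syst.}, 10:1525--1553, 2011.

\bibitem{DiBu01}
M.~di~Bernardo, C.J.~Budd, and A.R.~Champneys.
Normal form maps for grazing bifurcations in $n$-dimensional piecewise-smooth dynamical systems.
{\em Phys. D}, 160:222--254, 2001.

\bibitem{DiBu08}
M.~di~Bernardo, C.J.~Budd, A.R.~Champneys, and P.~Kowalczyk.
{\em Piecewise-smooth Dynamical Systems. Theory and Applications.}
Springer, 2008.

\bibitem{Du53}
G.F.D.~Duff.
Limit-cycles and rotated vector fields.
{\em Ann. of Math.}, 57:15--31, 1953.

\bibitem{FrPo99}
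E.~Freire, E.~Ponce, and J.~Ros.
Limit cycle bifurcation from center in symmetric piecewise-linear systems.
{\em Int. J. Bifurcation Chaos}, 9:895--907, 1999.

\bibitem{GhSi25}
I.~Ghosh and D.J.W.~Simpson.
The VIVID function for numerically continuing periodic orbits arising from
grazing bifurcations of hybrid dynamical systems.
arXiv:2510.16218, 2025.

\bibitem{GuHo83}
J.~Guckenheimer and P.~Holmes.
{\em Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields.}
Springer, 1983.

\bibitem{JoNi75}
D.D.~Joseph and D.A.~Nield.
Stability of bifurcating time-periodic and steady solutions of arbitrary amplitude.
{\em Arch. Rational Mech. Anal.}, 58:369--380, 1975.

\bibitem{Lu26}
H.~Lu.
Neutral entry--exit cycles with quadratic grazing:
uniform return reduction and local two-parameter bifurcations.
arXiv:2607.27464, 2026.

\bibitem{MaMc76}
J.E.~Marsden and M.~McCracken.
{\em The Hopf Bifurcation and Its Applications.}
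Springer, 1976.

\bibitem{Po14}
E.~Ponce.
{\em Bifurcations in piecewise linear systems: case studies.}
Mini-course notes, IMECC, Campinas, 2014.

\bibitem{Si10}
D.J.W.~Simpson.
{\em Bifurcations in Piecewise-Smooth Continuous Systems.}
World Scientific, 2010.

\bibitem{Si26}
D.J.W.~Simpson.
Boundary Hopf bifurcations in three-dimensional Filippov systems.
arXiv:2604.06570, 2026.

\bibitem{SiGh26}
D.J.W.~Simpson and I.~Ghosh.
Resonant grazing bifurcations revisited.
arXiv:2602.22797, 2026.

\bibitem{SiKo09}
D.J.W.~Simpson, D.S.~Kompala, and J.D.~Meiss.
Discontinuity induced bifurcations in a model of {\em Saccharomyces cerevisiae}.
{\em Math. Biosci.}, 218:40--49, 2009.

\bibitem{SiMe08}
D.J.W.~Simpson and J.D.~Meiss.
Unfolding a codimension-two, discontinuous, Andronov-Hopf bifurcation.
{\em Chaos}, 18:033125, 2008. arXiv:0804.3101.

\bibitem{SiMe12}
D.J.W.~Simpson and J.D.~Meiss.
Aspects of bifurcation theory for piecewise-smooth, continuous systems.
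{\em Phys. D}, 241:1861--1868, 2012. arXiv:1006.4123.

\end{thebibliography}

\end{document}
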